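\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\problembox}[3]{\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
#1\hfill\textbf{Parameter:} $k$\\
\textbf{Input:} #2\\
\textbf{Question:} #3
\end{minipage}}\medskip}

\title{Generalized Cycle Hitting Problems on Planar Graphs\\ without Contraction Decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Marx, Misra, Neuen and Tale showed that on planar graphs one can decide in time $n^{\Oh(\sqrt{k})}$ whether deleting $k$ variables or constraints from a permutation CSP makes every connected component, or every 2-connected component, satisfiable subject to size constraints. Their proof combines a robust contraction decomposition with a method for guessing the 2-connected components that meet each contracted set.

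We give a short proof of both results that needs neither tool. Fix any spanning tree of a connected planar graph $G$. We show that for every set $Z$ of $k$ vertices, $G$ has a tree decomposition whose bags are unions of $\Oh(\sqrt{k})$ tree paths, each of which is a single vertex or stays in one 2-connected component of $G-Z$. A solution can behave in only polynomially many ways on such a path, so a single dynamic program over all possible bags solves the problems.
\end{abstract}

\section{Introduction}

Many problems that ask for the deletion of $k$ vertices can be solved in time $n^{\Oh(\sqrt{k})}$ when the input graph is planar. In the easiest cases, the reason is that yes-instances have treewidth $\Oh(\sqrt{k})$. This explanation fails for \textsc{Odd Cycle Transversal} and \textsc{Subset Feedback Vertex Set}, where a huge grid may need no deletion at all.

Marx, Misra, Neuen and Tale~\cite{MMNT} found a common framework for such problems. In a \emph{permutation CSP}, the variables are the vertices of a graph, and the value at one end of an edge determines the value at the other end. A \emph{size constraint} bounds the total weight of the assigned values from above or below by a number $q$. The task is to delete at most $k$ vertices or edges so that each remaining connected component (or, in the \textsc{2Conn} version, each 2-connected component) has an assignment satisfying all constraints. Write $X$ for the set of variables, $D$ for the domain, and $\|\CS\|$ for the product of $q+2$ over the set $\CS$ of size constraints. The two main theorems of~\cite{MMNT} are as follows.

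\begin{theorem}\label{thm:one}
On planar constraint graphs, \textsc{Perm CSP Vertex Deletion} and \textsc{Perm CSP Edge Deletion} with a set $\CS$ of $\le$- and $\ge$-constraints are solvable in time $(|X|+|D|+\|\CS\|)^{\Oh(\sqrt{k})}$.
\end{theorem}

\begin{theorem}\label{thm:two}
On planar constraint graphs, \textsc{2Conn Perm CSP Vertex Deletion} and \textsc{2Conn Perm CSP Edge Deletion} with a set $\CS$ of $\le$-constraints are solvable in time $(|X|+|D|+\|\CS\|)^{\Oh(\sqrt{k})}$.
\end{theorem}

Both theorems allow undeletable vertices or edges. If all thresholds are at most $Q\ge2$, then $\|\CS\|\le Q^{2|\CS|}$, which gives the form of the bound in the introduction of~\cite{MMNT}. Theorem~\ref{thm:one} covers, among others, \textsc{Odd Cycle Transversal} and \textsc{Vertex Multiway Cut}. Theorem~\ref{thm:two}, the harder of the two, covers \textsc{Subset Feedback Vertex Set} and \textsc{Subset Odd Cycle Transversal}.

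The original proof of Theorem~\ref{thm:two} has four stages. It first establishes a robust vertex version of Klein's contraction decomposition~\cite{Klein}. It then shows how to guess, for each contracted set, all but one of the 2-connected components that the set meets. Next, it builds a CSP on the contracted graph with more than twenty consistency conditions. Finally, it solves this CSP by dynamic programming. Bandyapadhyay, Lochet, Lokshtanov, Saurabh and Xue~\cite{BLLSX} found robust contraction decompositions independently, and the two groups later extended them to $H$-minor-free graphs~\cite{Robust}. The algorithms for 2-connected components in that extension rely on the machinery of~\cite{MMNT}, and we know of no proof of Theorem~\ref{thm:two} that avoids it.

We derive both theorems from the following statement, whose proof takes about a page. From now on, 2-connected components are called \emph{blocks}.

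\begin{theorem}\label{thm:paths}
Let $G$ be a planar graph, let $T$ consist of one spanning tree of each component of $G$, and let $Z$ be a set of at most $k$ vertices, where $k\ge1$. Then $G$ has a tree decomposition in which every bag is the union of $\Oh(\sqrt{k})$ paths of $T$, each of which is a single vertex or lies in a block of $G-Z$.
\end{theorem}

Beyond textbook facts, we use only the classical bound on the treewidth of a planar graph with a small distance-dominating set (Theorem~\ref{thm:centers}). Our argument is for planar graphs. It does not reprove the extension in~\cite{Robust} or the kernelization results of~\cite{MMNT}.

\subsection{Technical overview}

\paragraph{Separators Made of Paths.}
A path of $T$ is determined by its two ends. If it lies in one block of $G-Z$, then one value determines the assignment of that block along the whole path. So there are only $(n|D|)^{\Oh(\sqrt{k})}$ possibilities for a bag of Theorem~\ref{thm:paths} together with its values, however many vertices the bag has. The decomposition depends on the unknown solution $Z$, but we never need it in advance: the algorithm lists all possible bags and assembles a solution from them.

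\paragraph{2-Connected Components.}
The difficulty in~\cite{MMNT} is that a connected set avoiding $Z$ can pass through many cut vertices of $G-Z$. We avoid this with one observation: \emph{in a 2-connected plane graph $G$, every cut vertex of $G-Z$ shares a face with a vertex of $Z$.} We therefore break $T$ at all vertices that share a face with $Z$. There may be many of them, but they are all close to $Z$. This suffices to give the dual of the non-forest edges treewidth $\Oh(\sqrt{k})$, and a tree decomposition of that dual yields Theorem~\ref{thm:paths}.

\paragraph{Related Techniques.}
Replacing each triangle by the three root paths of its corners is the classical way to decompose a planar graph of small radius~\cite{RS3,Eppstein}; we do this for a forest instead of a tree. The closest precedent for our approach is the work of Marx and Pilipczuk~\cite{MP} on facility location, where separators made of $\Oh(\sqrt{k})$ paths are read off the Voronoi diagram of an unknown solution. Dynamic programming over the components left by candidate bags goes back to~\cite{ACP,BT}. Certifying connectivity by a root, parents and depths is standard in proof labeling schemes~\cite{KKP}. From~\cite{MMNT} we take two ideas: a vertex records the cut vertex above its block, together with that vertex's value and a level; and edge deletion reduces to vertex deletion by subdivision.

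\subsection{Organization}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:problems} defines the problems and reduces edge deletion to vertex deletion. Section~\ref{sec:structure} proves Theorem~\ref{thm:paths}, and Section~\ref{sec:algorithm} gives one algorithm for Theorems~\ref{thm:one} and~\ref{thm:two}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basics}

For a vertex set $C$, we write $N(C)$ for the set of vertices outside $C$ with a neighbor in $C$, and $N[C]=C\cup N(C)$. A \emph{block} is a maximal connected subgraph that has no cut vertex of its own; in particular, bridges and isolated vertices are blocks. Every edge and every cycle lies in exactly one block. The blocks can be ordered so that each meets the union of the earlier ones in at most one vertex.

A \emph{tree decomposition} of $G$ assigns a \emph{bag} $B_x\subseteq V(G)$ to every node $x$ of a tree. Both ends of every edge lie in a common bag, and the nodes whose bags contain any given vertex form a nonempty subtree. It follows that the nodes whose bags meet a given connected vertex set also form a subtree. The \emph{treewidth} of $G$ is the least $w$ for which all bags can have size at most $w+1$.

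\subsection{Planar Graphs}

In a 2-connected plane graph with at least three vertices, every face is bounded by a cycle. We also use the following result. It is stated in~\cite{DFHT} for branchwidth, which is within a constant factor of treewidth~\cite{RS10}.

\begin{theorem}[Demaine, Fomin, Hajiaghayi and Thilikos~\cite{DFHT}]\label{thm:centers}
Let $k,\rho\ge1$. If every vertex of a planar graph $H$ is within distance $\rho$ of a fixed set of at most $k$ vertices, then $H$ has treewidth $\Oh(\rho\sqrt{k})$.
\end{theorem}

\subsection{Constraint Satisfaction Problems}

A \emph{permutation CSP} consists of a graph $G$ on a set $X$ of $n$ variables, a domain $D$, a list $D_v\subseteq D$ for each $v\in X$, and a relation $R_{uv}\subseteq D^2$ for each edge $uv$. Each $R_{uv}$ is a bijection between two subsets of $D$, and $R_{vu}$ is its inverse. Several constraints on the same variables are represented by their intersection.

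\section{Permutation CSPs with Size Constraints}\label{sec:problems}

\subsection{Problem Definitions}

A \emph{size constraint} consists of a function $w\colon X\times D\to\NN$, a threshold $q\in\NN$, and one of the signs $\le$, $\ge$. Given a set $\CS$ of size constraints, call a subgraph $W$ of $G$ \emph{good} if there is an assignment $\alpha\colon V(W)\to D$ such that
\begin{itemize}[noitemsep]
\item $\alpha(v)\in D_v$ for all $v\in V(W)$, and $(\alpha(u),\alpha(v))\in R_{uv}$ for all $uv\in E(W)$;
\item for each size constraint, $\sum_{v\in V(W)}w(v,\alpha(v))$ is at most $q$ or at least $q$, according to its sign.
\end{itemize}
We say that $\alpha$ \emph{witnesses} that $W$ is good.

\problembox{\textsc{Perm CSP Vertex Deletion}}
{A permutation CSP, size constraints $\CS$, a set $U\subseteq X$, and an integer $k$.}
{Is there $Z\subseteq X\setminus U$ with $|Z|\le k$ such that every component of $G-Z$ is good?}

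\problembox{\textsc{2Conn Perm CSP Vertex Deletion}}
{The same, where all size constraints have the sign $\le$.}
{Is there $Z\subseteq X\setminus U$ with $|Z|\le k$ such that every block of $G-Z$ is good?}

We call these the \emph{component version} and the \emph{block version}. In the corresponding edge-deletion problems, $U$ and $Z$ are sets of edges. We assume $k\ge1$, as the case $k=0$ is polynomial.

It is convenient to merge all size constraints into one. Let $M$ be the set of vectors with one coordinate in $\{0,\dots,q+1\}$ for each size constraint. Addition in $M$ is coordinatewise and truncated at $q+1$; it is associative and commutative, and $|M|=\|\CS\|$. Let $\omega(v,a)\in M$ be the vector of truncated weights $w(v,a)$, and let $A\subseteq M$ be the set of vectors that respect all thresholds. The size constraints now say that $\sum_v\omega(v,\alpha(v))\in A$. In the block version,
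\begin{equation}\label{eq:monotone}
m+m'\in A\quad\text{implies}\quad m\in A.
\end{equation}

\subsection{Reductions}

\begin{lemma}\label{lem:edge}
Each edge-deletion problem reduces in polynomial time to the corresponding vertex-deletion problem, preserving planarity, $k$, $D$ and $\|\CS\|$.
\end{lemma}

\begin{proof}
In the block version, first remove from each $R_{uv}$ the pairs that do not witness that the single edge $uv$ is good. By~\eqref{eq:monotone}, no witness for a subgraph containing $uv$ uses such a pair.

In both versions, subdivide every edge $e=uv$ by a variable $x_e$ of weight zero, with list $\{a: (a,b)\in R_{uv}\text{ for some }b\}$. Put equality on $ux_e$ and $R_{uv}$ on $x_ev$. The old variables are undeletable, and $x_e$ is undeletable if $e$ was. Deleting $x_e$ corresponds to deleting $e$, and a subgraph is good if and only if its subdivision is good.

Subdivision preserves components, and it preserves blocks except that a bridge $uv$ splits into two blocks. By the first step and~\eqref{eq:monotone}, each of the two halves is good exactly when $R_{uv}\neq\emptyset$, that is, exactly when $uv$ is good.
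\end{proof}

\section{Structural Analysis}\label{sec:structure}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
It suffices to treat each block $W$ of $G$ separately. Indeed, $T\cap W$ is a spanning tree of $W$, every block of $W-Z$ lies in a block of $G-Z$, and tree decompositions of the blocks can be glued at the cut vertices without changing their bags. A block with at most two vertices needs just one bag. So assume that $G$ is a 2-connected plane graph with at least three vertices. If $Z$ is empty, add any vertex to it; this only strengthens the conclusion.

\medskip\noindent\emph{Breaking the tree.}
In each face of $G$, choose a boundary vertex, taking it from $Z$ whenever possible, and triangulate the face by diagonals from this vertex. Call the resulting plane multigraph $\Delta$, and its faces \emph{triangles}. Let $Y$ consist of $Z$ and all neighbors of $Z$ in $\Delta$. Then $Y$ contains every vertex that shares a face of $G$ with a vertex of $Z$.

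If $v\notin Y$, then all edges of $G$ at $v$ lie in a single block of $G-Z$. This is because any two edges that are consecutive around $v$ lie on the boundary of a face of $G$, and this boundary is a cycle of $G-Z$.

Root $T$ at a vertex of $Z$. Obtain a forest $F$ by deleting the edge from each non-root vertex of $Y$ to its parent. Each tree of $F$ contains exactly one vertex of $Y$, namely its root. For a vertex $v$, let $y(v)$ be the root of its tree and let $P_v$ be the path in $F$ from $v$ to $y(v)$. The path $P_v-y(v)$ avoids $Y$. By the previous paragraph, it is empty or lies in one block of $G-Z$. Hence the vertex set of $P_v$ is the union of at most two paths of the kind required by the theorem.

\medskip\noindent\emph{A graph of small treewidth.}
Let $H$ be the graph whose vertices are the triangles and the vertices of $Y$. Two triangles are adjacent in $H$ if they share an edge that is not in $F$. In addition, each triangle is adjacent to $y(v)$ for each of its three corners $v$.

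The graph $H$ is planar. To draw it, put a point in each triangle and join it to the three corners, replace every edge of $\Delta$ outside $F$ by its dual edge, and contract each tree of $F$.

In $H$, every triangle is adjacent to a vertex of $Y$. Every $y\in Y\setminus Z$ has an edge $yz$ in $\Delta$ with $z\in Z$, and a triangle on this edge is adjacent in $H$ to both $y$ and $z$. So every vertex of $H$ is within distance $3$ of $Z$. By Theorem~\ref{thm:centers}, $H$ has a tree decomposition with bags of size $\Oh(\sqrt{k})$.

\medskip\noindent\emph{The decomposition of $G$.}
Replace each of these bags by the union of the sets $V(P_v)$, where $v$ ranges over the corners of the triangles in the bag. The new bags have the required form. Every edge of $G$ is a side of a triangle, so both its ends lie in a new bag.

It remains to show that the new bags containing a vertex $u$ form a subtree. Let $F_u$ be the subtree of $F$ formed by $u$ and its descendants. A new bag contains $u$ exactly when the old bag contains a triangle with a corner in $F_u$. So it is enough to show that these triangles form a connected set in $H$.

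Draw a closed curve tightly around the tree $F_u$. It visits precisely these triangles. It passes from one to the next by crossing an edge of $\Delta$ that has an end in $F_u$ but is not an edge of $F_u$. Of these edges, only the edge from $u$ to its parent can belong to $F$, and that edge is crossed once. Cutting the curve at this crossing, if there is one, leaves a walk in $H$ through all the triangles in question.
\end{proof}

\section{An Algorithm for the Deletion Problems}\label{sec:algorithm}

By Lemma~\ref{lem:edge}, we only need to consider vertex deletion. We treat the component version and the block version together.

\subsection{Representing a Solution by Labels}

We want to assign each surviving vertex to one block. If the blocks are suitably ordered, each block owns all of its vertices except at most one, its \emph{top}, which belongs to an earlier block. A tag records the identity of the block and the value that its assignment gives to the top.

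Formally, a \emph{tag} $\tau$ consists of a \emph{root} in $X$, an \emph{index} in $\{1,\dots,n\}$, and optionally a \emph{top} $(t,b)$ with $t\in X$ and $b\in D_t$. In the component version, tags have no top. Put $\omega(\tau)=\omega(t,b)$ if $\tau$ has top $(t,b)$, and $\omega(\tau)=0$ if it has none.

A \emph{label} for a vertex $v$ is either $\bot$, meaning that $v$ is deleted, or consists of a tag $\tau(v)$, a \emph{value} $\alpha(v)\in D$, a \emph{parent} $\pi(v)\in X$, and a \emph{depth} $d(v)\in\{0,\dots,n-1\}$. There are $(n+|D|)^{\Oh(1)}$ labels. A labeling of a set $B\subseteq X$ is \emph{legal} if the following conditions hold.
\begin{enumerate}[label=(L\arabic*)]
\item\label{l:vertex} No vertex of $U$ is deleted, and $\alpha(v)\in D_v$ for every undeleted $v\in B$.
\item\label{l:parent} If $v\in B$ is undeleted and is not the root of $\tau(v)$, then $\pi(v)$ is a neighbor of $v$ in $G$. If moreover $\pi(v)\in B$, then $\pi(v)$ has tag $\tau(v)$ and smaller depth than $v$.
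\item\label{l:edge} The ends of every edge of $G[B]$ between undeleted vertices can be named $u,v$ so that
\begin{enumerate}[label=(\alph*),noitemsep]
\item $\tau(u)=\tau(v)$ and $(\alpha(u),\alpha(v))\in R_{uv}$, or
\item $\tau(u)$ has smaller index than $\tau(v)$, and $\tau(v)$ has a top $(u,b)$ with $(b,\alpha(v))\in R_{uv}$.
\end{enumerate}
\end{enumerate}
Note that legality can be checked one vertex and one edge at a time.

In a legal labeling of $X$, the \emph{class} of a tag $\tau$ that occurs is the set $K$ of vertices with this tag. \emph{Every class is connected}: by~\ref{l:parent}, following parents from any of its vertices stays in the class and ends at the root of $\tau$. The class is \emph{accepted} if
\[
\omega(\tau)+\sum_{v\in K}\omega(v,\alpha(v))\in A.
\]
A \emph{certificate} is a legal labeling of $X$ that deletes at most $k$ vertices and in which every class is accepted.

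\begin{lemma}\label{lem:sound}
The set $Z$ of vertices deleted by a certificate is a solution.
\end{lemma}

\begin{proof}
We have $|Z|\le k$ and $Z\cap U=\emptyset$. In the component version, case~(a) of~\ref{l:edge} holds on every edge of $G-Z$. Since classes are connected, they are exactly the components of $G-Z$, and $\alpha$ witnesses that these are good.

In the block version, let $W$ be a block of $G-Z$. Choose a tag $\tau$ of largest index on $W$, and let $K$ be its class. Edges inside $K$ satisfy case~(a). So if $V(W)\subseteq K$, then $W$ is good by~\eqref{eq:monotone}.

Otherwise, some edge of $W$ leaves $K$. By the choice of $\tau$, every edge $uv$ of $W$ with $u\notin K$ and $v\in K$ satisfies case~(b) with this naming of its ends. Hence $\tau$ has a top $(t,b)$ with $t\in V(W)\setminus K$, and $u=t$ for all such edges. As $W-t$ is connected and meets $K$, it lies inside $K$. Give $t$ the value $b$ and use $\alpha$ on $W-t$. This satisfies all lists and relations on $W$. Its weight is a partial sum of the accepted sum for $K$, so $W$ is good by~\eqref{eq:monotone}.
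\end{proof}

\subsection{Listing the Bags}

Fix a forest $T$ consisting of an arbitrary spanning tree of each component of $G$. A \emph{run} is a labeled path $v_0,\dots,v_\ell$ of $T$, with $\ell\ge0$, such that for $1\le j\le\ell$,
\[
\tau(v_j)=\tau(v_{j-1}),\quad (\alpha(v_{j-1}),\alpha(v_j))\in R_{v_{j-1}v_j},\quad \pi(v_j)=v_{j-1},\quad d(v_j)=d(v_{j-1})+1.
\]
In particular, a single vertex with any label, including $\bot$, is a run. Since the relations are partial bijections, a run is determined by $v_0$, $v_\ell$ and the label of $v_0$.

Let $p=\Oh(\sqrt{k})$ be five times the bound on the number of paths in Theorem~\ref{thm:paths}. Let $\CB$ be the set of all legal labelings $\beta$, of any subset of $X$, that are unions of at most $p$ runs. We can list $\CB$ in time $(n+|D|)^{\Oh(\sqrt{k})}$. Each $\beta\in\CB$ uses at most $p$ tags.

\begin{lemma}\label{lem:complete}
Every yes-instance has a certificate $\lambda$ and a tree decomposition of $G$ such that the restriction of $\lambda$ to each bag belongs to $\CB$.
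\end{lemma}

\begin{proof}
Let $Z$ be a solution. Let $W_1,\dots,W_m$ be the components or the blocks of $G-Z$, according to the version, and let $\alpha_i$ witness that $W_i$ is good. Choose the order so that $W_i$ meets $W_1\cup\dots\cup W_{i-1}$ in at most one vertex. Call this vertex $t_i$ if it exists, and let $K_i$ consist of the other vertices of $W_i$. The sets $K_i$ are nonempty and connected, and they partition $X\setminus Z$. Extend the forest $T[K_i]$ to a spanning tree $T_i$ of $G[K_i]$, rooted at any vertex $r_i$.

Label $Z$ with $\bot$. Give each $v\in K_i$ the tag with root $r_i$, index $i$ and, if $t_i$ exists, top $(t_i,\alpha_i(t_i))$. Its value is $\alpha_i(v)$, and its parent and depth are those in $T_i$; the parent of $r_i$ is arbitrary. Conditions~\ref{l:vertex} and~\ref{l:parent} are immediate. An edge of $W_i$ either lies in $K_i$ and satisfies case~(a) of~\ref{l:edge}, or joins $K_i$ to $t_i$ and satisfies case~(b). The sum that decides whether $K_i$ is accepted is the weight of $\alpha_i$ on $W_i$. So this labeling $\lambda$ is a certificate.

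Take the tree decomposition given by Theorem~\ref{thm:paths} for $T$ and $Z$. It suffices to cover each of its paths $P$ by five runs of $\lambda$ contained in $P$. A single vertex is a run. Otherwise $P$ lies in some $W_i$. Removing $t_i$ leaves at most two subpaths, and these lie in $T[K_i]\subseteq T_i$. Each of them is the union of two paths that descend in $T_i$ from its vertex of least depth, and such paths are runs. The vertex $t_i$, if it lies on $P$, is the fifth run.
\end{proof}

\subsection{Dynamic Programming}

A \emph{state} is a pair $(C,\varphi)$, where $C$ is a component of $G-B$ and $\varphi=\beta|_{N(C)}$ for some $\beta\in\CB$ with domain $B$. We also include the initial state $(X,\emptyset)$.

A \emph{move} from $(C,\varphi)$ is a labeling $\beta\in\CB$ that extends $\varphi$ and whose domain $B$ meets $C$. Let $C_1,\dots,C_m$ be the components of $G[C\setminus B]$. Since $N(C)\subseteq B$, they are components of $G-B$, and they are smaller than $C$. The \emph{children} of the move are the states $(C_i,\varphi_i)$ with $\varphi_i=\beta|_{N(C_i)}$. A \emph{derivation} for a state consists of a move and, recursively, a derivation for each of its children.

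By induction, a derivation for $(C,\varphi)$ defines a legal labeling of $N[C]$ that extends $\varphi$. Indeed, use $\beta$ on $B\cap N[C]$ and the labeling of the $i$th child on $N[C_i]$. These labelings overlap only in $B$, where they agree, and every vertex and edge of $G[N[C]]$ lies in $B$ or in some $N[C_i]$.

\begin{lemma}\label{lem:derive}
The certificate $\lambda$ of Lemma~\ref{lem:complete} is defined by a derivation for $(X,\emptyset)$.
\end{lemma}

\begin{proof}
We use only moves of the form $\lambda|_{B_x}$, where $B_x$ is a bag of the decomposition in Lemma~\ref{lem:complete}. Start with any nonempty bag. Every later state has the form $(C,\lambda|_{N(C)})$, where $C$ is a component of some $G-B_x$. The nodes whose bags meet $C$ form a subtree that avoids $x$. Let $x'$ be the node of this subtree closest to $x$. Every vertex of $N(C)$ lies in $B_x$ and in some bag of the subtree, hence in $B_{x'}$. So $\lambda|_{B_{x'}}$ is a move, and we can continue with its children.
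\end{proof}

It remains to check the weights. Call a tag \emph{visible} at a move $\beta$ from $(C,\varphi)$ if $\beta$ uses it on $B\cap N[C]$. Working upwards through a derivation, we associate with each move the number $j$ of deleted vertices in $C$ and, for each visible tag $\tau$, an element $s(\tau)\in M$:
\begin{equation}\label{eq:sum}
j=|\{v\in B\cap C:\beta(v)=\bot\}|+\sum_{i=1}^m j_i,\qquad
s(\tau)=\sum_{\substack{v\in B\cap C\\ \tau(v)=\tau}}\omega(v,\alpha(v))+\sum_{i:\ \varphi_i\text{ uses }\tau}s_i(\tau).
\end{equation}
Here $j_i$ and $s_i$ belong to the move made at the $i$th child. For each visible tag $\tau$ that $\varphi$ does not use, the move \emph{tests} whether $\omega(\tau)+s(\tau)\in A$. The derivation is \emph{successful} if all tests at all its moves are passed.

\begin{lemma}\label{lem:tests}
A derivation for $(X,\emptyset)$ is successful if and only if every class of its labeling is accepted.
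\end{lemma}

\begin{proof}
The labeling is legal, so its classes are connected. Fix a class $K$ with tag $\tau$. We claim that whenever $\tau$ is visible at a move from $(C,\varphi)$, the element $s(\tau)$ is the total weight of $K\cap C$. If $\varphi_i$ uses $\tau$, then $s_i(\tau)$ is the weight of $K\cap C_i$ by induction. If not, then $K$ avoids $N(C_i)$; as $K$ is connected and meets $B$, it also avoids $C_i$. The claim now follows from~\eqref{eq:sum}.

When $\tau$ is tested, $K$ meets $C$ and avoids $N(C)$, so $K\subseteq C$. The test therefore asks exactly whether $K$ is accepted.

Finally, $\tau$ is tested at some move. Start at $(X,\emptyset)$ and pass to a child as long as $K$ is contained in one. At the last move we have $K\subseteq C$, and $K$ meets $B$ because it is connected and lies in no $C_i$. So $\tau$ is visible and $\varphi$ does not use it.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:one} and~\ref{thm:two}]
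The \emph{report} of a derivation for $(C,\varphi)$ is the pair $(j,s)$ of its first move, with $s$ restricted to the tags used by $\varphi$. For every state, in order of increasing $|C|$, we compute the set of reports of its successful derivations. To do so, try every move. Compute all pairs $(j,s)$ that~\eqref{eq:sum} yields from the stored reports of the children, adding one child at a time and removing duplicates. Discard the pairs that fail a test, and store the restrictions of the others.

Answer yes if $(X,\emptyset)$ has a stored report with $j\le k$. By Lemma~\ref{lem:tests}, this happens exactly when some derivation defines a certificate. By Lemmas~\ref{lem:sound}, \ref{lem:complete} and~\ref{lem:derive}, that is the case exactly for yes-instances.

There are at most $n|\CB|+1$ states, each with at most $|\CB|$ moves. A move has at most $n$ children and at most $p$ visible tags, so every set of pairs that we form has size at most $(n+1)|M|^p$. Since $p=\Oh(\sqrt{k})$, $|\CB|=(n+|D|)^{\Oh(\sqrt{k})}$ and $|M|=\|\CS\|$, the running time is $(|X|+|D|+\|\CS\|)^{\Oh(\sqrt{k})}$. Lemma~\ref{lem:edge} gives the same bound for edge deletion.
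\end{proof}

\end{document}
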